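\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,bm}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\f}{\bm{f}}
\newcommand{\g}{\bm{g}}
\newcommand{\D}{\bm{D}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Threshold Saturation for Coupled Vector \\ Recursions via Running Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial coupling raises the convergence threshold of many iterative
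systems to a value set by the potential function of the uncoupled
system. Yedla, Jian, Nguyen, and Pfister proved this for vector
recursions by means of an auxiliary one-sided system, a potential for
the whole chain, and a bound on its Hessian.

We give a proof that uses none of these. The running maximum of a
coupled fixed point is monotone and satisfies the fixed-point equation
as an inequality. Summing along it bounds the uncoupled potential by
the difference between an upper and a lower Riemann sum, which is at
most a constant over the coupling width. The update maps need not be
differentiable, the required width never exceeds that of the original
theorem, and the constant is best possible.
\end{abstract}

\section{Introduction}

Spatially-coupled (SC) low-density parity-check (LDPC) codes go back
to~\cite{Felstrom}, and their belief-propagation thresholds were found
to lie close to capacity in~\cite{Lentmaier}. Kudekar, Richardson, and
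Urbanke explained this on the binary erasure channel (BEC): coupling
lifts the iterative threshold to the maximum-a-posteriori threshold of
the underlying ensemble~\cite{KRU11}. The effect is known as
\emph{threshold saturation}.

Following an idea in~\cite{Takeuchi}, Yedla, Jian, Nguyen, and Pfister
used potential functions to prove saturation for
scalar~\cite{YedlaScalar} and vector~\cite{YedlaVector} recursions.
They first dominate the chain by a one-sided system with a monotone
fixed point. They then define a potential for the whole chain and
estimate its change under a shift in two ways, once directly and once
by Taylor's theorem and a Hessian bound. This shift argument was
developed further in~\cite{YedlaMaxwell,Kumar} and remains in
use~\cite{KasaiMN}.

A second line of work passes to a spatial
continuum~\cite{Donoho,KRUwave}. For scalar systems, \cite{KRUwave}
integrates along monotone profiles, assumes only that the update maps
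are monotone, and also controls the effect of discretization. The
closest result to our argument is Kasai's endpoint
identity~\cite[Lem.~3.1]{KasaiMD}. It shows that the potential cannot
increase from the left end to the right end of a monotone vector
profile on $\R$ that lies below its own update. Kasai constructs such
a profile by a capped half-line iteration and returns to the lattice
by a finite-time approximation. This proves decoding from a bounded
seed in any spatial dimension, a problem not treated here. It assumes
contraction near zero and gives no closed-form width.

In this paper, we prove the main theorem of~\cite{YedlaVector}, with
its explicit width, directly on the finite chain. There are two steps.
First, the running maximum of a fixed point is already a monotone
profile that lies below its own update, so no auxiliary system has to
be built or analyzed. Second, one finite sum along this profile bounds
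the single-system potential, so no coupled potential, Taylor
expansion, or continuum limit is needed.

The second step is a lattice counterpart of Kasai's identity, and it
moves the averaging operator across an inner product just as his proof
does. The first rests on the standard fact that a supremum of
subsolutions of a monotone map is a subsolution (cf.~\cite{Tarski}).
We have not seen it used for threshold saturation, although
\cite{ElKhatib} reaches monotone profiles by rearrangement. No cited
result is used in the proof.

\section{A Short Proof of Threshold Saturation}

This section collects the facts needed about the uncoupled recursion.
Coupling enters in Section~\ref{sec:coupled}.

\subsection{Notation}

Let $\Xc=[0,1]^d$. Its elements are row vectors, ordered componentwise
by $\preceq$, and maxima of vectors are also taken componentwise. Fix
a $d\times d$ positive diagonal matrix $\D$ and write
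$\ip{\x}{\y}\triangleq\x\D\y^{\top}$. We often use that
$\ip{\x}{\z}\le\ip{\y}{\z}$ if $\x\preceq\y$ and $\z\succeq\bm{0}$.
Primes denote gradients and Jacobians, and $\norm{\cdot}$ is the
maximum norm for vectors and the maximum absolute row sum for
matrices.

\subsection{Single-System Potential}

\begin{definition}
\label{def:system}
A \emph{monotone gradient system} is a pair of continuous
non-decreasing maps $\f,\g:\Xc\to\Xc$ with
$\f(\bm{0})=\g(\bm{0})=\bm{0}$, such that $F'=\f\D$ and $G'=\g\D$ for
some $F,G:\Xc\to\R$. We normalize $F(\bm{0})=G(\bm{0})=0$. A
\emph{fixed point} of the system is a solution of $\x=\f(\g(\x))$.
\end{definition}

\begin{definition}[cf.~\cite{YedlaVector}]
Let $V(\x)\triangleq\ip{\x}{\g(\x)}-G(\x)$. The \emph{potential} and
the \emph{energy gap} are
\begin{align*}
U(\x)&\triangleq V(\x)-F(\g(\x)),\\
\Delta E&\triangleq\inf\{U(\x)\mid \x=\f(\g(\x)),\ \x\ne\bm{0}\},
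\end{align*}
where $\inf\emptyset=+\infty$.
\end{definition}

\begin{lemma}
\label{lem:step}
If $\x,\z\in\Xc$ and $\x\preceq\z$, then
\begin{align}
F(\z)-F(\x)&\ge\ip{\f(\x)}{\z-\x},\label{eq:F}\\
V(\z)-V(\x)&\le\ip{\z}{\g(\z)-\g(\x)}.\label{eq:V}
\end{align}
\end{lemma}
\begin{IEEEproof}
Since $\f$ is non-decreasing, \eqref{eq:F} follows from
\[
F(\z)-F(\x)=\int_0^1\ip{\f(\x+t(\z-\x))}{\z-\x}\,\mathrm{d}t.
\]
In the same way $G(\z)-G(\x)\ge\ip{\g(\x)}{\z-\x}$, and this
is~\eqref{eq:V} rearranged.
\end{IEEEproof}

The next lemma is the descent property
from~\cite[Lems.~2 and~4]{YedlaVector}.

\begin{lemma}
\label{lem:descent}
If $\va\in\Xc\setminus\{\bm{0}\}$ and $\va\preceq\f(\g(\va))$, then
$U(\va)\ge\Delta E$.
\end{lemma}
\begin{IEEEproof}
Let $\z=\f(\g(\va))$. By \eqref{eq:V} and then \eqref{eq:F},
\begin{align*}
V(\z)-V(\va)&\le\ip{\f(\g(\va))}{\g(\z)-\g(\va)}\\
&\le F(\g(\z))-F(\g(\va)),
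\end{align*}
so $U(\z)\le U(\va)$. Also $\z\preceq\f(\g(\z))$ by monotonicity, so
the step can be repeated. The iterates increase, and by continuity
their limit is a non-zero fixed point with potential at most $U(\va)$.
\end{IEEEproof}

To speak of a threshold, one lets $\f$ depend on a parameter.

\begin{definition}[cf.~\cite{YedlaVector}]
A \emph{vector admissible system} is a family of monotone gradient
systems $(\f(\cdot\,;\epsilon),\g)$, $\epsilon\in[0,1]$, with a common
$\D$, where $\f$ and $\g$ are twice continuously differentiable,
$\f(\x;0)=\bm{0}$, and $\f(\x;\epsilon)$ is strictly increasing in
$\epsilon$ for $\x\ne\bm{0}$. Its \emph{potential threshold} is
\[
\epsilon^*\triangleq\sup\{\epsilon\in[0,1]\mid\Delta E(\epsilon)\ge0\}.
\]
\end{definition}

\begin{lemma}
\label{lem:sign}
If $\epsilon<\epsilon^*$, then $\Delta E(\epsilon)\ge0$.
\end{lemma}
\begin{IEEEproof}
Choose $\eta>\epsilon$ with $\Delta E(\eta)\ge0$. A non-zero fixed
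point $\x$ at $\epsilon$ satisfies $\x\preceq\f(\g(\x);\eta)$, so
$U(\x;\eta)\ge0$ by Lem.~\ref{lem:descent}. Since
$F(\y;\epsilon)=\int_0^1\ip{\f(t\y;\epsilon)}{\y}\,\mathrm{d}t$ is
non-decreasing in $\epsilon$, we have $U(\x;\epsilon)\ge U(\x;\eta)$.
\end{IEEEproof}

\begin{remark}
If every component of $\f$ is strictly increasing in $\epsilon$, the
last inequality is strict, because $\g(\x)\ne\bm{0}$. Then
$\Delta E(\epsilon)>0$ whenever the infimum is attained, as is assumed
in~\cite{YedlaVector} by writing it as a minimum. We use an infimum
because non-zero fixed points can accumulate at
$\bm{0}$~\cite[Sec.~II-A]{YedlaMaxwell}.
\end{remark}

\section{Coupled-System Fixed Points}
\label{sec:coupled}

We now bound the single-system potential at the componentwise maximum
of a coupled fixed point. Together with Lem.~\ref{lem:descent}, this
gives the theorem.

\begin{definition}[cf.~\cite{KRU11,YedlaVector}]
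\label{def:sc}
Let $L\ge0$ and $w\ge1$ be integers. A \emph{fixed point of the SC
system} is a sequence $(\x_i)_{i\in\Z}$ in $\Xc$ such that, for all
$i$,
\begin{equation}
\label{eq:sc}
\x_i=\frac1w\sum_{\substack{0\le k<w\\ |i-k|\le L}}
\f\Bigg(\frac1w\sum_{j=0}^{w-1}\g(\x_{i-k+j})\Bigg).
\end{equation}
In particular, $\x_i=\bm{0}$ unless $-L\le i\le L+w-1$.
\end{definition}

In~\cite{YedlaVector}, the terms with $|i-k|>L$ are kept but are given
the parameter $0$. They vanish because $\f(\x;0)=\bm{0}$, so the two
definitions agree.

\begin{lemma}
\label{lem:max}
For a fixed point of the SC system, let $\va=\max_i\x_i$ and
$\vb=\g(\va)$. Then $\va\preceq\f(\vb)$ and
\[
U(\va)\le\frac1w\ip{\f(\vb)}{\vb}.
\]
\end{lemma}
\begin{IEEEproof}
Define
\[
\vm_i=\max_{n\le i}\x_n,\quad \vv_i=\g(\vm_i),\quad
\y_i=\frac1w\sum_{j=0}^{w-1}\vv_{i+j}.
\]
These sequences are non-decreasing in $i$. They equal $\bm{0}$ far to
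the left, and they equal $\va$, $\vb$, $\vb$, respectively, far to the
right. Hence each sum over $i\in\Z$ below has finitely many non-zero
terms.

Since $\x_n\preceq\vm_n$ for all $n$, \eqref{eq:sc} gives
$\x_n\preceq\frac1w\sum_{k=0}^{w-1}\f(\y_{n-k})$. The right side is
non-decreasing in $n$, so maximizing over $n\le i$ yields
\begin{equation}
\label{eq:sub}
\vm_i\preceq\frac1w\sum_{k=0}^{w-1}\f(\y_{i-k}).
\end{equation}
For large $i$, this reads $\va\preceq\f(\vb)$.

Next, sum \eqref{eq:V} along $(\vm_i)$, apply \eqref{eq:sub}, and
replace $i$ by $i+k$:
\begin{align*}
V(\va)&\le\sum_i\ip{\vm_i}{\vv_i-\vv_{i-1}}\\
&\le\frac1w\sum_{k=0}^{w-1}\sum_i\ip{\f(\y_{i-k})}{\vv_i-\vv_{i-1}}\\
&=\sum_i\ip{\f(\y_i)}{\y_i-\y_{i-1}}.
\end{align*}
This is an upper Riemann sum for $F(\vb)$. Summing \eqref{eq:F} along
$(\y_i)$ gives the matching lower sum,
\[
F(\vb)\ge\sum_i\ip{\f(\y_{i-1})}{\y_i-\y_{i-1}}.
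\]
The mesh is $\y_i-\y_{i-1}=\frac1w(\vv_{i+w-1}-\vv_{i-1})\preceq\vb/w$.
Subtracting and telescoping,
\[
U(\va)\le\sum_i\ip{\f(\y_i)-\f(\y_{i-1})}{\vb/w}
=\frac1w\ip{\f(\vb)}{\vb}.
\]
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
For a monotone gradient system, let
$\kappa\triangleq\ip{\f(\g(\bm{1}))}{\g(\bm{1})}$. If
$w\,\Delta E>\kappa$, then, for every $L$, the SC system has no fixed
point other than $\bm{0}$.
\end{theorem}
\begin{IEEEproof}
A non-zero fixed point has $\va\ne\bm{0}$, so
Lemmas~\ref{lem:descent} and~\ref{lem:max} give
$\Delta E\le U(\va)\le\kappa/w$.
\end{IEEEproof}

Iterating the right side of \eqref{eq:sc} from the all-one sequence
produces non-increasing iterates whose limit is a fixed point. Thus
the SC recursion converges to $\bm{0}$ when $w\,\Delta E>\kappa$.

The theorem of Yedla et al.\ is stated with the constant
\[
K_{\f,\g}\triangleq\norm{\D}\big(g'_m+g''_m+2(g'_m)^2f'_m\big),
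\]
where $g'_m$, $g''_m$, and $f'_m$ are the suprema over $\Xc$ of
$\norm{\g'}$, $\norm{\g''}$, and $\norm{\f'(\cdot\,;\epsilon)}$.

\begin{corollary}[{\cite[Thm.~1]{YedlaVector}}]
\label{cor:yedla}
Let $(\f,\g)$ be a vector admissible system. If $\epsilon<\epsilon^*$
and $w>dK_{\f,\g}/(2\Delta E(\epsilon))$, then $\bm{0}$ is the only
fixed point of the SC system.
\end{corollary}
\begin{IEEEproof}
By Lem.~\ref{lem:sign}, $\Delta E(\epsilon)\ge0$, and no finite $w$
satisfies the hypothesis if the gap is zero. Hence
$w\,\Delta E(\epsilon)>dK_{\f,\g}/2$. Both maps vanish at $\bm{0}$, so
the mean value inequality gives $\norm{\g(\bm{1})}\le g'_m$ and
$\norm{\f(\g(\bm{1});\epsilon)}\le f'_mg'_m$. Therefore
\[
\kappa\le d\,\norm{\D}\,(g'_m)^2f'_m\le dK_{\f,\g}/2,
\]
and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

\begin{remark}
In Theorem~\ref{thm:main}, $\kappa$ cannot be replaced by $c\kappa$
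for any $c<1$. Take $d=1$, $\D=1$, $2L+1\ge w$, and $0<\delta<1/w$.
Let $g=0$ on $[0,1-\delta]$ with $g(1)=1$, and let $f=0$ on
$[0,1/w-\delta]$ and $f=1$ on $[1/w,1]$. Then $\kappa=1$.

Let $x_i$ be the fraction of $k\in\{0,\ldots,w-1\}$ with $|i-k|\le L$.
It equals $1$ for $-L+w-1\le i\le L$, and every inner window in
\eqref{eq:sc} meets this interval. So every value of $f$ there is $1$,
and $(x_i)$ is a non-zero SC fixed point.

On the other hand, a non-zero uncoupled fixed point $x$ has
$b=g(x)>1/w-\delta$ and hence $x>1-\delta$. From $G(x)\le\delta$ and
$F(b)\le(b-1/w+\delta)x$, we get
$U(x)\ge x(1/w-\delta)-\delta\ge1/w-3\delta$. Thus
$w\,\Delta E\ge1-3w\delta$, which tends to $\kappa$ as $\delta\to0$.
\end{remark}

\section{Applications}

Since $\f$ and $\g$ take values in $\Xc$, we always have
$\kappa\le\operatorname{Tr}\D$. This gives simple widths for the
density-evolution recursions treated in~\cite{YedlaVector}, from which
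the formulas below are taken. We assume that all bit nodes have degree
at least two, so that $\f(\bm{0})=\bm{0}$, and that $\Delta E>0$.

\subsection{Slepian-Wolf and Multiple-Access Problems}

Let user $k\in\{1,2\}$ have edge degree distributions
$(\lambda_k,\rho_k)$ and bit-node degree distribution $\Lambda_k$, so
that $\lambda_k=\Lambda_k'/\Lambda_k'(1)$. In both problems,
$g_k(\x)=1-\rho_k(1-x_k)$ and
\[
f_k(\x)=\big(\alpha_k+\beta\Lambda_{3-k}(x_{3-k})\big)\lambda_k(x_k).
\]
For the Slepian-Wolf problem with erasure rates $\epsilon_k$, source
correlation $p$, and punctured fraction $\gamma$, one has
$\alpha_k=(1-\gamma)\epsilon_k+\gamma(1-p)$ and $\beta=\gamma p$. For
the erasure multiple-access channel, $\alpha_k=\epsilon$ and
$\beta=(1-\epsilon)/2$. Def.~\ref{def:system} holds with
$\D=\operatorname{diag}(\Lambda_1'(1),\Lambda_2'(1))$ and
\begin{align*}
F(\x)&=\sum_{k=1}^2\alpha_k\Lambda_k(x_k)
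       +\beta\Lambda_1(x_1)\Lambda_2(x_2),\\
G(\x)&=\sum_{k=1}^2\Lambda_k'(1)\int_0^{x_k}
       \big(1-\rho_k(1-t)\big)\,\mathrm{d}t.
\end{align*}
So the SC recursion converges to $\bm{0}$ if
$w>(\Lambda_1'(1)+\Lambda_2'(1))/\Delta E$.

\subsection{Protograph Codes on the BEC}

Suppose that the $k$-th of the $d$ non-zero entries of a protograph
matrix has row $r(k)$, column $c(k)$, and value $e(k)$, and that bit
node $j$ is erased with probability $\epsilon_j$. Density evolution is
the monotone gradient system with
$\D=\operatorname{diag}(e(1),\ldots,e(d))$ and
\begin{align*}
F(\x)&=\sum_j\epsilon_j\prod_{k:\,c(k)=j}x_k^{e(k)},\\
G(\x)&=\sum_k e(k)x_k
  -\sum_i\Big(1-\prod_{k:\,r(k)=i}(1-x_k)^{e(k)}\Big).
\end{align*}
For the coupling in Def.~\ref{def:sc}, it is therefore enough that
$w\,\Delta E$ exceed the number of edges in the protograph.

As a scalar illustration, the $(3,3)$-regular ensemble at erasure rate
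$0.97$ has $f(y)=0.97y^2$, $g(x)=1-(1-x)^2$, and
$\Delta E\approx0.01$. The Hessian estimate
in~\cite[Sec.~II-A]{YedlaMaxwell} gives a sufficient width of about
$600$. Here $\kappa=0.97$, and Theorem~\ref{thm:main} gives about
$100$.

\section{Conclusions}

Threshold saturation for coupled vector recursions follows from two
bounds on the single-system potential at the componentwise maximum of
a non-zero coupled fixed point. Iterating the uncoupled recursion
shows that this potential is at least $\Delta E$. Summing along the
running maximum shows that it is at most $\kappa/w$. Both bounds come
from Lem.~\ref{lem:step}, and together they recover the theorem
of~\cite{YedlaVector} under weaker hypotheses and with a sharp
constant.

\end{document}
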